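\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{{\cal H}}
\newcommand{\A}{{\cal A}}
\newcommand{\F}{{\cal F}}
\newcommand{\LL}{{\cal L}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\hf}{{\textstyle\frac12}}
\newcommand{\rf}[1]{(\ref{#1})}
\begin{document}

\begin{center}
{\LARGE\bf Nilpotent flux and the Jordan form\\[5pt]
of deformed $XXX$, $XXZ$ chains}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 0.6cm

\begin{abstract}
We solve, for every length, the periodic spin chains attached to the
Khoroshkin--Stolin--Tolstoy twists of $Y(sl_2)$ and, for all but finitely
many $q$, of $U_q(\widehat{sl}_2)$. Their transfer matrices and Hamiltonians
are obtained from the eigenvalues of the undeformed chain in a magnetic
flux, by replacing the cosine of the flux with an explicit conserved
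operator. We find the Jordan form of this operator and the eigenvectors.
In the deformed $XXX$ chain a multiplet of spin $s$ becomes one or two Jordan
blocks of explicit sizes. The deformed $XXZ$ chain is conjugate to the
undeformed one exactly when its length is odd. A by-product is an exact
formula for the spin stiffness of the non-singlet levels of the ordinary
Heisenberg chain of even length.
\end{abstract}

\section{Introduction}

The $R$-matrices of Yang and Baxter produce the $XXX$, $XXZ$ and $XYZ$
Heisenberg chains. To solve such a chain is to list the eigenvalues and the
eigenvectors of its transfer matrix. For the nonstandard $sl_2$ solutions of
the Yang--Baxter (YB) equation such a list is not enough. Their chains have
the same eigenvalues as the Heisenberg chains, but many of the eigenvectors
may be missing. The question of this paper is: what is the Jordan form of
these chains, and how can it be read off from the undeformed model?

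Besides the standard solutions, the classical YB equation for $sl_2$ has one
trigonometric solution \cite{BD} and two rational ones \cite{St}.
Khoroshkin, Stolin and Tolstoy \cite{KST} quantized them by a two-parameter
twist of $U_q(\widehat{sl}_2)$ and by its Yangian limit. In our
normalization, their periodic Hamiltonians are
\begin{equation}
H=\sum_{k=1}^N\Big(P_{k,k+1}+\frac{\Delta-1}{2}\,(1+\sigma^z_k\sigma^z_{k+1})
+C(\sigma^z_k\sigma^-_{k+1}+\sigma^-_k\sigma^z_{k+1})
+D\,\sigma^-_k\sigma^-_{k+1}\Big),
\label{Ham}
\end{equation}
where $P$ is the permutation and $\Delta=(q+q^{-1})/2$. They asked for the
spectra and the eigenstates of \rf{Ham}, and raised the question of its
equivalence to the undeformed chain. For $\Delta=1$, $C=0$, Kulish and
Stolin \cite{KSt} had found that the spectrum does not change and that
Jordan blocks occur. The chain with $\Delta=1$, $C\neq0$ later reappeared as
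Class 6 in the classification \cite{LPR}. Non-diagonalizable chains are now
studied actively, see e.g.\ \cite{AS,BG,Pr}. The closest works are those of
Nieto Garc\'{\i}a on the Jordan chains of the neighbouring Class 5 model
\cite{N1} and of the $XXX$ chain with a unipotent boundary twist \cite{N2}.
We know of no earlier determination of the Jordan form of \rf{Ham} for
general $N$.

The answer comes from the undeformed chain on a ring with a magnetic flux,
that is, with the boundary twist $\diag(e^{i\varphi},e^{-i\varphi})$.
For even $N$, regard one of its eigenvalues at $S^z=0$ as a function of
$2\cos\varphi$. On the corresponding generalized eigenspace, the deformed
transfer matrix is this function evaluated at an explicit conserved operator
$B$, and the same is true for the Hamiltonian. In the rational case, for odd
$N$, one first interpolates to $S^z=0$. Thus the deformation gives the flux
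a nilpotent part.

We compute the Jordan form of $B$. For $\Delta=1$ and $C\ne0$, a multiplet of
spin $s$ becomes one block of size $2s+1$ if $N$ is even, and two blocks of
size $s+\frac12$ if $N$ is odd (Theorem 1). For generic $\Delta$ and even $N$,
the states with opposite nonzero values of $S^z$ pair into blocks of size
two, while for odd $N$ the deformation is removed by an explicit conjugation
(Theorem 2).

The proofs rest on the fusion relation \cite{KRS}. Its use as a system of
quadratic equations for the eigenvalues is familiar from \cite{Sk,WYCS}.
We need its local rings as well as its solutions, and we find them by a
count which uses a theorem of Mukhin, Tarasov and Varchenko \cite{MTV}.

\section{Fusion relation and flux operator}

Put $\sigma^+=e_{12}$, $\sigma^-=e_{21}$, $\sigma^z=e_{11}-e_{22}$, and
$S^\pm=\sum_k\sigma^\pm_k$, $S^z=\frac12\sum_k\sigma^z_k$. The space of states
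$\HH=(\CC^2)^{\otimes N}$, $N\ge2$, is the sum of the sectors $\HH_m$ on which
$S^z=m$.

If $\Delta\neq1$, conjugation by $(1+\gamma\sigma^-)^{\otimes N}$ with
$\gamma=-C/(\Delta-1)$ replaces the pair $(C,D)$ in \rf{Ham} by
$(0,\,D-2C^2/(\Delta-1))$. So we consider two cases:
\begin{center}
\begin{tabular}{ll}
{\it rational}: & $q=1$, with $C$ and $D$ arbitrary;\\
{\it trigonometric}: & $C=0$, and $q^k\neq1$ for $1\le k\le 2N$.
\end{tabular}
\end{center}
Fix $\log q$, and let $[w]=(q^w-q^{-w})/(q-q^{-1})$, with $[w]=w$ for $q=1$.
In both cases the matrix
\begin{equation}
R(w)=\begin{pmatrix}
[w+1]&0&0&0\\ \alpha&[w]&1&0\\ \alpha&1&[w]&0\\
\delta&-\alpha&-\alpha&[w+1]\end{pmatrix},\qquad
\begin{array}{l}\alpha=C[w][w+1],\\[2pt]
\delta=D[w][w+1]-\alpha^2,\end{array}
\label{R}
\end{equation}
satisfies the YB equation in difference form. In the trigonometric case it is
the seven-vertex matrix of Cherednik \cite{Ch}. In the rational case with
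$D=0$ it is, up to transposition and a scalar factor, the Class 6 matrix of
\cite{LPR}. The gauge transformation $1+Cu_i(u_i+1)\sigma^-$ in the $i$-th
factor, where $w=u_1-u_2$, turns it into the rational matrix of \cite{KST}
with $\eta=-1$, $\xi=2C$. For $C\ne0$ all values of $D$ are reached by
conjugation with $(1+\gamma\sigma^-)^{\otimes2}$, and the case $C=0$ follows
by continuity.

The transfer matrices
$T(u)=\tr_0R_{0N}(u-\frac12)\cdots R_{01}(u-\frac12)$ commute. Since $R(0)=P$,
the standard computation gives
\begin{equation}
H=\nu^{-1}\,T'(\hf)\,T(\hf)^{-1},\qquad \nu=\frac{d[w]}{dw}\Big|_{w=0}.
\label{logder}
\end{equation}
Conjugation by $1+\alpha e_{21}$ in the auxiliary space shows that
$T(u)=\tr\LL_N(u)\cdots\LL_1(u)$, where
\begin{equation}
\LL(u)=\begin{pmatrix}[u+\frac12\sigma^z]&\sigma^-\\[2pt]
\sigma^++[u-\frac12][u+\frac12](2C\sigma^z+D\sigma^-)&[u-\frac12\sigma^z]
\end{pmatrix}.
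\label{Lax}
\end{equation}
We compare $T(u)$ with the undeformed commuting families
$$T^K(u)=\tr K\LL_N(u)\cdots\LL_1(u)\big|_{C=D=0}.$$
Here $K\in SL_2$, and $K$ is diagonal in the trigonometric case. For
$K=\diag(e^{i\varphi},e^{-i\varphi})$ we speak of the chain with flux
$\varphi$. It preserves the sectors $\HH_m$, and its energies are again
defined by \rf{logder}. The undeformed periodic chain is $T^1(u)$.

Consider functions of the form
\begin{equation}
t(u)=\sum_{j=0}^Nt_j\,u^{N-j}\qquad\mbox{or}\qquad
t(u)=(q-q^{-1})^{-N}\sum_{j=0}^N(-1)^jt_j\,q^{(N-2j)u}
\label{form}
\end{equation}
in the rational and the trigonometric case respectively. Put $y=t_1$ in the
first case and $y=t_N-t_0$ in the second. We claim that $T(u)$ and $T^K(u)$
have the form \rf{form} with operator coefficients, that they satisfy
\begin{equation}
t(u+\hf)\,t(u-\hf)=\big([u+1][u-1]\big)^N+O(u^N),\qquad u\to0,
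\label{fus}
\end{equation}
and that for the deformed chain
\begin{equation}
y=0,\qquad t_0=B:=\tr\ell_N\cdots\ell_1,\qquad
\ell=\begin{pmatrix}q^{\sigma^z/2}&\sigma^-\\
2C\sigma^z+D\sigma^-&q^{-\sigma^z/2}\end{pmatrix}.
\label{B}
\end{equation}
We call $B$ the flux operator.

Let us begin with \rf{fus}. Its left side is the trace, over two auxiliary
spaces $a$ and $b$, of the product of the operators $R_{aj}(u)R_{bj}(u-1)$.
Since $R(-1)=P-1$, the YB equation shows that each of these operators
preserves $\Lambda^2\CC^2\otimes\CC^2_j$. Let $R^{ik}$ denote the blocks of
\rf{R} with respect to the first factor. The action on this subspace is
$$R^{22}(u)R^{11}(u-1)-R^{21}(u)R^{12}(u-1)=[u+1][u-1],$$
as one checks by multiplying $2\times2$ matrices. At $u=0$ the operator
equals $(P_{ab}-1)P_{aj}$, so its action on the quotient by
$\Lambda^2\CC^2\otimes\CC^2_j$ vanishes there. Hence the quotient contributes
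$O(u^N)$ to the trace. A twist $K$ does not affect this argument, because
$\det K=1$.

Next we prove \rf{form} and \rf{B}. In the rational case, conjugation by
$\diag(u,1)$ turns $\LL(u)$ into
$u\ell+\frac12\sigma^z\otimes\sigma^z+O(u^{-1})$. So $T(u)$ has degree $N$
and $t_0=B$. For the numerical matrix $M=e_{12}+De_{21}$ in the auxiliary
space we have $[M,\ell]=2C\,\sigma^z\otimes\sigma^z$. Therefore
$$4C\,t_1=\tr\,[M,\ell_N\cdots\ell_1]=0.$$
As $t_1$ is a polynomial in $C$, it vanishes for all $C$.

In the trigonometric case $T(u)$ is a Laurent polynomial in $q^u$ of parity
$(-1)^N$. Put $v=q^u/(q-q^{-1})$. After conjugation by $\diag(v,1)$, the
matrix $\LL(u)$ is asymptotic to $v\ell$ as $q^u\to\infty$. As $q^u\to0$ the
same holds with $v=-q^{-u}/(q-q^{-1})$ and with the diagonal entries of
$\ell$ interchanged. For $D\ne0$ this interchange is the conjugation by $M$,
which does not change the trace. So $t_0=t_N=B$, and by continuity this holds
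for all $D$.

For $T^K(u)$ the form \rf{form} is clear, and the same expansions give
\begin{align}
&t_0=\tr K,\qquad y=\tr K\begin{pmatrix}S^z&S^-\\S^+&-S^z\end{pmatrix}
&&\mbox{(rational)},\label{twr}\\
&t_0=e^{i\varphi}q^{S^z}+e^{-i\varphi}q^{-S^z},\quad
t_N=e^{i\varphi}q^{-S^z}+e^{-i\varphi}q^{S^z}
&&\mbox{(trigonometric)}.\label{twt}
\end{align}
Thus the deformed chain shares the equation $y=0$ with the sector $S^z=0$ of
the chain with flux. This is the reason for the results below.

Relation \rf{fus} consists of $N$ polynomial equations for $t_0,\dots,t_N$.
Let $\A$ be the quotient of $\CC[t_0,\dots,t_N]$ by these equations. Each of
our transfer matrices makes $\HH$ an $\A$-module. We claim that
\begin{equation}
\A\ \mbox{is a free $\CC[t_0]$-module of rank $2^N$.}
\label{free}
\end{equation}
Indeed, the equations are quadratic in $t_1,\dots,t_N$, and their quadratic
parts do not involve $t_0$. A common zero of these parts is a function
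\rf{form} with $t_0=0$ whose orders of vanishing at $u=\frac12$ and
$u=-\frac12$ add up to at least $N$. Up to a nowhere vanishing factor, such a
function is a polynomial of degree less than $N$ in $u$, respectively in
$q^{2u}$. Hence it is zero. So the quadratic parts form a regular sequence,
and \rf{free} follows from B\'ezout's theorem.

For a solution $\Lambda(u)$ of \rf{fus}, let $\A_\Lambda$ be the completed
local ring of $\A$ at $\Lambda$, and put $x=t_0-t_0(\Lambda)$. The free module
$\A\otimes_{\CC[t_0]}\CC[[x]]$ is the product of the rings $\A_{\Lambda'}$
with $t_0(\Lambda')=t_0(\Lambda)$. Each of them is therefore free over
$\CC[[x]]$. By \rf{fus}, $t(\frac12)$ is invertible in $\A$, so the energy
\rf{logder} is an element of $\A$.

Finally, put $\F_m=\bigoplus_{m'\le m}\HH_{m'}$, and call the component of a
vector with the largest $S^z$ its {\it leading term}. In $T(u)$ every factor
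$C$ lowers $S^z$ by one and every factor $D$ lowers it by two. So $T(u)$
preserves each $\F_m$ and acts on $\F_m/\F_{m-1}$ as $T^1(u)$. In particular
the two families have the same joint eigenvalues. Let $\HH^\Lambda$ and
$V^\Lambda$ be the generalized joint eigenspaces of $T(u)$ and of $T^1(u)$ for
the eigenvalue $\Lambda$. Then $\HH^\Lambda$ is an $\A_\Lambda$-module. The
projection onto it is a polynomial in the transfer matrices, so the leading
terms of the vectors of $\HH^\Lambda$ span $V^\Lambda$.

\section{Deformed $XXX$ chains}

Let $q=1$. Mukhin, Tarasov and Varchenko \cite{MTV} proved that the family
$T^1(u)$ is diagonalizable with simple joint spectrum on the space of
$sl_2$-highest vectors of $\HH$. So every $V^\Lambda$ is an irreducible
$sl_2$-module. We call it a multiplet, denote its spin by $s$, and choose in
it unit vectors $\Psi_m\in\HH_m$, $-s\le m\le s$. Different multiplets are
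orthogonal, because $T^1(u)^\dagger=(-1)^NT^1(-\bar u)$.

On each $\HH_m$ with $|m|\le s$ the eigenvalue $\Lambda$ is simple. Hence it
extends to an eigenvalue $\Lambda_m(u;\varphi)$ of the chain with flux,
analytic near $\varphi=0$, with energy $E_m(\varphi)$. Let
$\bar\Lambda(u;\varphi)$ and $\bar E(\varphi)$ be the values at $m=0$ of the
polynomials in $m$ of degree at most $2s$ which interpolate $\Lambda_m$ and
$E_m$. For even $N$ these are simply $\Lambda_0$ and $E_0$. We claim the
following.

\medskip\noindent{\bf Theorem 1.} {\it Let $q=1$ and $(C,D)\neq(0,0)$, and let
$V^\Lambda$ be a multiplet of spin $s$.

{\rm(i)} The functions $\bar\Lambda(u;\varphi)$ and $\bar E(\varphi)$ are power
series in $x=2\cos\varphi-2$. On $\HH^\Lambda$ the operators $T(u)$ and $H$
are obtained from them by the substitution $x=B-2$.

{\rm(ii)} On $\HH^\Lambda$ the operator $B-2$ is nilpotent, with Jordan blocks
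of the following sizes:}
\begin{center}
\begin{tabular}{l|cc}
 & $N$ even & $N$ odd\\ \hline
$C\neq0$ & $2s+1$ & $s+\frac12,\ s+\frac12$\\[2pt]
$C=0$ & $s+1,\ s$ & $s+\frac12,\ s+\frac12$
\end{tabular}
\end{center}

\medskip
To prove this, we first compute the ring $\A_\Lambda$. Take the unipotent
twist $K=1+e_{21}$. By \rf{twr} it has $x=0$ and $y=S^-$. The difference
$T^K(u)-T^1(u)$ lowers $S^z$. So, as in the previous section, the leading
terms of the generalized $\Lambda$-eigenspace of $T^K(u)$ span $V^\Lambda$.
It follows that the nilpotent operator $y$ has $y^{2s}\neq0$ on this
eigenspace. Therefore $1,y,\dots,y^{2s}$ are linearly independent in
$\A_\Lambda/(x)$. The numbers $2s+1$, summed over all multiplets, give $2^N$,
and by \rf{free} this is the dimension of $\A/(x)$. So these powers form a
basis of $\A_\Lambda/(x)$, and hence a basis of $\A_\Lambda$ over $\CC[[x]]$.
Thus every $g\in\A_\Lambda$ has a unique expansion
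\begin{equation}
g=g_0(x)+g_1(x)\,y+\dots+g_{2s}(x)\,y^{2s}.
\label{expand}
\end{equation}

Each eigenvalue $\Lambda_m(u;\varphi)$ defines a homomorphism
$\A_\Lambda\to\CC[[\varphi]]$. By \rf{twr} it sends $x$ to $2\cos\varphi-2$ and
$y$ to $2im\sin\varphi$. By \rf{expand}, the image of $g$ is a polynomial in
$m$ of degree at most $2s$, whose value at $m=0$ is $g_0(x)$. On the other
hand, $y$ acts on $\HH^\Lambda$ as zero by \rf{B}, so $g$ acts there as
$g_0(B-2)$. Taking for $g$ the element $t(u)$ and the energy, we get (i).

The element $y$ satisfies a monic equation of degree $2s+1$ over $\CC[[x]]$,
and we have just found $2s+1$ distinct roots of this equation. So
\begin{equation}
\A_\Lambda=\CC[[x]][y]\Big/\Big(\prod_{m=-s}^{s}(y-2im\sin\varphi)\Big),
\qquad 4\sin^2\varphi=-x(x+4).
\label{ring}
\end{equation}
If $N$ is odd, then $m=0$ does not occur in the product, and $y=0$ forces
\begin{equation}
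(B-2)^{s+1/2}=0\quad\mbox{on }\HH^\Lambda.
\label{odd}
\end{equation}

Now expand the trace in \rf{B}:
\begin{equation}
B-2=2C\,(S^zS^-+S^-S^z)+D\,(S^-)^2+\dots
\label{Bexp}
\end{equation}
The omitted terms lower $S^z$ by at least two, and by at least four if $C=0$.
Let $\hat\Psi_m$ be the projection of $\Psi_m$ to $\HH^\Lambda$; its leading
term is $\Psi_m$. Suppose that $C\neq0$. If a vector has leading term
$\Psi_m$, then its image under $x=B-2$ lies in $\F_{m-1}$ and has the
component $2C(2m-1)S^-\Psi_m$ in $\HH_{m-1}$. This component vanishes only for
$m=\frac12$ and $m=-s$. For even $N$, the vectors $x^j\hat\Psi_s$ with
$0\le j\le2s$ therefore have leading terms in different sectors, and form a
single Jordan chain. For odd $N$, the vectors $x^j\hat\Psi_s$ and
$x^j\hat\Psi_{-1/2}$ with $0\le j<s+\frac12$ form a basis for the same reason.
By \rf{odd} they are two Jordan chains. If $C=0$, then $x$ acts on leading
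terms as $D(S^-)^2$, and the chains start at $\hat\Psi_s$ and
$\hat\Psi_{s-1}$. They terminate because $\HH^\Lambda\cap\F_{-s-1}=0$.
The theorem is proved.

\medskip
The coefficient of $x$ in $\bar\Lambda(u;\varphi)$ is a monic polynomial in
$u$. So for all but finitely many $u$ the blocks of $T(u)$ are those of the
table, and the joint eigenvectors are the ends of the chains constructed
above. For odd $N$ the two rows of the table agree. Hence all the deformed
$XXX$ chains of a given odd length are conjugate to each other.

For even $N$ and $C\neq0$ there are exactly $\binom N{N/2}$ joint
eigenvectors, one for each multiplet, and they have a closed form. Let $T_2$
be the coefficient of $u^{N-2}$ in $T(u)$. For the undeformed chain this
coefficient equals $c_s=s(s+1)-3N/4$ on the multiplets of spin $s$. The
eigenvector in $\HH^\Lambda$ is
\begin{equation}
\prod_{s<s'\le N/2}(T_2-c_{s'})^{\,s'-s+1}\;\Psi_{-s}.
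\label{vec}
\end{equation}
Indeed, $\F_{-s}$ is the direct sum of its intersections with the spaces
$\HH^{\Lambda'}$, and these have dimension $s'-s+1$ for spin $s'\ge s$. The
product kills the summands with $s'>s$. The summands with $s'=s$ are lines
with leading terms $\Psi'_{-s}$, so $\Psi_{-s}$ has a component only in the
one with $\Lambda'=\Lambda$. On this line the product is a nonzero scalar.

We turn to the Hamiltonian. Write $\bar E=E+\epsilon x+\dots$, and let $r$ be
the order of vanishing of $\bar E-E$ in $x$. Theorem 1 gives the Jordan form
of $H$: {\it each block of size $d$ in the table splits into $\min(r,d)$
blocks of $H$, whose sizes differ by at most one.} In particular no block
splits if $\epsilon\neq0$. We claim that
\begin{equation}
2s(2s-1)\,\epsilon=\langle\Psi_s,Q\Psi_s\rangle,\qquad
Q=\sum_k(\sigma^z_k\sigma^z_{k+1}-\sigma^+_k\sigma^-_{k+1}
-\sigma^-_k\sigma^+_{k+1}).
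\label{quad}
\end{equation}
The number $\epsilon$ does not depend on $C$ and $D$, so we may take $C\neq0$.
Let $\Pi$ be the orthogonal projection onto $V^\Lambda$, and let $H^0$ be the
undeformed Hamiltonian. Take the $\HH_{m-1}$-component of the identity
$(H-E)\hat\Psi_m=(\epsilon x+\dots)\hat\Psi_m$, and apply $\Pi$. Since
$\Pi(H^0-E)=0$, we get on $V^\Lambda$
$$\Pi\sum_k(\sigma^z_k\sigma^-_{k+1}+\sigma^-_k\sigma^z_{k+1})
=2\epsilon\,(S^zS^-+S^-S^z).$$
The symmetric traceless $3\times3$ matrices $J$ form an irreducible
$sl_2$-module. So this equality implies, for all of them,
$$\Pi\sum_{k,a,b}J_{ab}\,\sigma^a_k\sigma^b_{k+1}
=4\epsilon\sum_{a,b}J_{ab}S^aS^b\quad\mbox{on }V^\Lambda,$$
where $a,b$ run over the three Cartesian directions. The choice
$J=\diag(-\frac12,-\frac12,1)$ gives \rf{quad}.

Formula \rf{quad} has three consequences.

First, $\epsilon>0$ {\it for every multiplet with $s>N/3$.} Indeed, a summand
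of $Q$ equals $1$ on two parallel spins and is at least $-2$ on two
antiparallel spins. A configuration in $\HH_s$ has at most $N-2s$
antiparallel bonds. So $Q\ge N-3(N-2s)=6s-2N$ on $\HH_s$.

Second, {\it for every $s\ge1$ the mean value of $\epsilon$ over the
multiplets of spin $s$ is $1/(N-1)$.} Indeed, the highest vectors of spin $s$
form a subspace invariant under all permutations of the sites. In the trace
over this subspace we may therefore replace $Q$ by its average over the
permutations, which is $\frac4{N-1}\sum J_{ab}S^aS^b$. Consequently every size
in the table occurs for $H$ itself. For even $N$ and $C\neq0$, the operator
$H$ has blocks of all sizes $1,3,\dots,N+1$. No deformed $XXX$ Hamiltonian is
conjugate to the undeformed one, as was expected in \cite{KST}.

Third, for even $N$ we have $\bar E=E_0$ and $x=-\varphi^2+\dots$. So for
$s\ge1$
\begin{equation}
\frac{d^2E_0}{d\varphi^2}\Big|_{\varphi=0}
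=-\frac{\langle\Psi_s,Q\Psi_s\rangle}{s(2s-1)}.
\label{stiff}
\end{equation}
This is a statement about the ordinary Heisenberg chain. The left side is, up
to normalization, the spin stiffness of the level \cite{SS}. Perturbation
theory expresses it by a sum over the other levels, whereas the right side is
a nearest-neighbour correlation in a single state.

\section{Deformed $XXZ$ chains}

Now consider the trigonometric case, with $D\neq0$. Put $\beta_m=q^m+q^{-m}$.
By our assumption on $q$, two sectors have $\beta_m=\beta_{m'}$ only if
$m'=\pm m$. Let
$$S_q=\sum_{j=1}^N q^{(\sigma^z_{j+1}+\dots+\sigma^z_N)/2}\;\sigma^-_j\;
q^{-(\sigma^z_1+\dots+\sigma^z_{j-1})/2},$$
and let $S_{1/q}$ be the same operator with $q$ inverted. We claim the
following.

\medskip\noindent{\bf Theorem 2.} {\it {\rm(i)} If $m$ is not a positive integer,
the map
\begin{equation}
G_m=\prod_{j\ge1,\ m-2j\ge-N/2}\frac{B-\beta_{m-2j}}{\beta_m-\beta_{m-2j}}
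\ :\ \HH_m\to\HH
\label{G}
\end{equation}
is injective and satisfies $T(u)G_m=G_mT^1(u)$. For odd $N$ these maps
conjugate the deformed chain to the undeformed one. For even $N$ the
Hamiltonians of the two chains are not conjugate.

{\rm(ii)} Let $N$ be even. The Jordan blocks of $B$ have size at most two. For
$m\ge1$, the number of blocks of size two with eigenvalue $\beta_m$ is the
rank of $(S_qS_{1/q})^m:\HH_m\to\HH_{-m}$.

{\rm(iii)} Let $N$ be even, and let $q$ lie outside a finite set of algebraic
numbers depending on $N$. Then $T^1(u)$ has simple joint spectrum on every
sector. If $\Lambda$ is an eigenvalue on $\HH_m$ with $m\ge1$, then
$\HH^\Lambda$ is a single Jordan block of $B$, of size two. The chain with
flux has on $\HH_0$ a unique analytic eigenvalue $\Lambda_0(u;\varphi)$ equal
to $\Lambda$ at $e^{i\varphi}=q^m$; let $E_0(\varphi)$ be its energy. On
$\HH^\Lambda$ the operators $T(u)$ and $H$ are obtained from $\Lambda_0$ and
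$E_0$ by the substitution $2\cos\varphi=B$.}

\medskip
Let us prove (i). The subspace $\F'_m=\HH_m\oplus\HH_{m-2}\oplus\cdots$ is
invariant under $T(u)$, and $B$ acts on $\F'_m/\F'_{m-2}$ as $\beta_m$. The
denominators in \rf{G} are nonzero unless $m$ is a positive integer. The
product \rf{G} commutes with $T(u)$, kills $\F'_{m-2}$, and is the identity on
$\F'_m/\F'_{m-2}$. On this quotient $T(u)$ acts as $T^1(u)$. So $G_m$ is an
intertwiner which preserves leading terms. For odd $N$ it is defined for all
$m$, and the sum of the $G_m$ is an invertible operator on $\HH$.

Let $N$ be even, and suppose that $H$ is conjugate to the undeformed
Hamiltonian $H^0$. For a polynomial $p$, the number $\dim\ker p(H)$ is
subadditive along a filtration. By our assumption it is additive along the
filtration $\F$, and so it is additive on the subquotient $\F'_1/\F'_{-3}$.
Hence the operator induced by $H$ on this subquotient is conjugate to its
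block-diagonal part. Its off-diagonal block is $DY$, where
$Y=\sum_k\sigma^-_k\sigma^-_{k+1}:\HH_1\to\HH_{-1}$. By Roth's theorem
\cite{Ro}, such a conjugacy implies $Y=H^0Z-ZH^0$ for some
$Z:\HH_1\to\HH_{-1}$. Let $\Theta$ reverse the order of the sites and flip all
the spins. It commutes with $H^0$, so the trace of $\Theta Y$ on $\HH_1$ is
zero. But the entries of $\Theta Y$ are non-negative, and its diagonal entry
at the configuration $\uparrow^{N/2+1}\downarrow^{N/2-1}$ is positive. This
contradiction completes the proof of (i).

For (ii), observe that the entries of
$\ell=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ satisfy the
relations of the quantum group $SL_{q^{-1}}(2)$:
$$ba=q\,ab,\quad ca=q\,ac,\quad db=q\,bd,\quad dc=q\,cd,\quad bc=cb,$$
$$ad-q^{-1}bc=da-q\,bc=1.$$
These relations are preserved by products of matrices with mutually commuting
entries \cite{Ma}. So they hold for the entries of $\ell_N\cdots\ell_1$, which
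we now denote by $a,b,c,d$. Modulo terms which lower $S^z$ further, these
entries satisfy $a=q^{S^z}$, $b=S_q$, $c=DS_{1/q}$. In particular $a$ is
invertible, and $B$ takes the form of a $q$-Toda Hamiltonian:
\begin{equation}
B=a+a^{-1}+W,\qquad W=q^{-1}a^{-1}bc.
\label{toda}
\end{equation}
The numbers $q^m$ are distinct. Hence $\HH$ is the sum of the eigenspaces
$\HH^{(m)}=\ker(a-q^m)$, and taking leading terms identifies $\HH^{(m)}$ with
$\HH_m$. The operator $W$ maps $\HH^{(m)}$ to $\HH^{(m-2)}$. Under our
identification it is a nonzero multiple of $S_qS_{1/q}$ on each sector.

Fix $m\ge1$. For $v=\sum v_{m'}$ with $v_{m'}\in\HH^{(m')}$, the equation
$Bv=\beta_mv$ reads
$$(\beta_m-\beta_{m'})\,v_{m'}=Wv_{m'+2}.$$
It determines all the components from $v_m$ and $v_{-m}$. The only remaining
condition is the one with $m'=-m$, which says that $W^mv_m=0$. The generalized
$\beta_m$-eigenspace has leading terms only in $\HH_m$ and $\HH_{-m}$, so
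$(B-\beta_m)^2=0$ on it. Therefore the number of blocks of size two is the
rank of $W^m$ on $\HH^{(m)}$. The eigenvalue $\beta_0$ occurs in one sector
only, so its blocks have size one. This proves (ii).

For (iii), choose an integer $u_0$ at which the eigenvalues of the $XXX$
transfer matrix on different multiplets are different. We require the
following two conditions.
\begin{itemize}
\item The maps $(S_qS_{1/q})^m:\HH_m\to\HH_{-m}$ are bijective for all
$1\le m\le N/2$.
\item For $K=\diag(q^j,q^{-j})$ with $|j|\le N$, the operator $T^K(u_0)$ has
simple spectrum on every sector.
\end{itemize}
Each condition says that a rational function of $q^{1/2}$ with rational
coefficients does not vanish. At $q=1$ the first holds by the representation
theory of $sl_2$, and the second by \cite{MTV}. So they exclude only finitely
many algebraic numbers.

By spin reversal, $\Lambda$ is a simple eigenvalue on $\HH_m$ and on
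$\HH_{-m}$. Since $t_0(\Lambda)=\beta_m$, it occurs in no other sector. So
$\dim\HH^\Lambda=2$. By (ii) and the first condition, all the blocks of $B$
with eigenvalue $\beta_m$ have size two. Hence $x=B-\beta_m$ is nonzero on
$\HH^\Lambda$.

It remains to compute $\A_\Lambda$. Define $\kappa\in\CC[[x]]$ by
$\kappa+\kappa^{-1}=\beta_m+x$ and $\kappa(0)=q^m$. On each sector $\HH_{m'}$
take the chain with flux $e^{i\varphi}=\kappa q^{-m'}$. By \rf{twt} it has
$$t_0=\kappa+\kappa^{-1},\qquad t_N=\kappa q^{-2m'}+\kappa^{-1}q^{2m'}.$$
By the second condition, its eigenvalues are distinct power series in $x$.
Different sectors have different series $t_N$. Altogether we obtain $2^N$
distinct $\CC[[x]]$-algebra homomorphisms from
$\A\otimes_{\CC[t_0]}\CC[[x]]$ to $\CC[[x]]$. They are linearly independent,
so by \rf{free} their common kernel is zero. Thus $\A_\Lambda$ is embedded in
a product of copies of $\CC[[x]]$ by those homomorphisms which reduce to
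$\Lambda$ at $x=0$.

Such a homomorphism has $t_N=\beta_m$ at $x=0$, which forces $m'=m$ or $m'=0$.
There is exactly one with $m'=m$. It sends $y$ to
$$y^{(m)}=(q^{2m}-1)(\kappa^{-1}-q^{-2m}\kappa),$$
a series with a simple zero at $x=0$. There is at most one with $m'=0$, and it
sends $y$ to zero. If it did not exist, we would have $\A_\Lambda=\CC[[x]]$
with $x$ divisible by $y$. This is impossible, because $y=0$ and $x\neq0$ on
$\HH^\Lambda$. So it exists, and it gives the eigenvalue $\Lambda_0$.

The two images $g^{(m)}$ and $g^{(0)}$ of an element $g\in\A_\Lambda$ have the
same constant term. Therefore $(g^{(m)}-g^{(0)})/y^{(m)}\in\CC[[x]]$, and
$$g=g^{(0)}(x)+y\cdot\frac{g^{(m)}(x)-g^{(0)}(x)}{y^{(m)}(x)},$$
since both sides have the same two images. As $y=0$ on $\HH^\Lambda$, the
element $g$ acts there as $g^{(0)}(B-\beta_m)$. This proves (iii).

\medskip
In the situation of (iii) there are exactly $2^{N-1}+\frac12\binom N{N/2}$
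joint eigenvectors. They are the images under \rf{G} of the $XXZ$ eigenvectors
with $S^z\le0$. The Hamiltonian has a Jordan block on $\HH^\Lambda$ if and only
if the persistent current $dE_0/d\varphi$ is nonzero at $e^{i\varphi}=q^m$.

\section{Discussions}

{\bf 1.} After a change of variables, the ring \rf{ring} is the completion of
Hausel's big algebra \cite{Ha} for the representation of spin $s$. Its
derivation did not use the deformed chain. So \rf{expand} expresses any
commuting family of the rational form \rf{form} which satisfies \rf{fus},
near an $XXX$ eigenvalue, through its first two coefficients. The unipotent
boundary twist of \cite{N2} lies on the line $x=0$, and the chains \rf{Ham}
lie on the line $y=0$.

The coincidence of eigenvalues in Theorem 2(iii), between the sector $m$
without flux and the sector $0$ with flux $q^m$, goes back to Pasquier and
Saleur \cite{PS}. Bazhanov and Mangazeev \cite{BM} regard the eigenvalues of
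the eight-vertex model as special values of functions of a field parameter.
Theorems 1 and 2 can be viewed as a degenerate form of that picture, in which
several special values merge into a Jordan block.

{\bf 2.} Two points are not settled here. We have not treated the roots of
unity $q\ne1$ of order at most $2N$, and at the other exceptional values of
$q$ we have only parts (i) and (ii) of Theorem 2. Also, the Jordan form of $H$
itself is expressed through orders of vanishing of the energies of the
undeformed chain, and we do not know them for every level. The value $r=1$
is not universal. For $N=4$, the two triplets of momentum $\pm\pi/2$ have
$E_0(\varphi)=2$ identically. On the corresponding spaces $H$ is a scalar,
although for $C\neq0$ and generic $u$ the operator $T(u)$ is a single block of
size three. It would be interesting to know whether the proportion of
multiplets with $r>1$ tends to zero as $N$ grows.

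{\bf 3.} We used three inputs: a fusion relation which the twist does not
change, the simplicity of the undeformed spectrum, and the behaviour of the
Lax matrix at infinity. Each has an analogue for $sl_n$. It is natural to ask
whether the chains attached to the rational solutions of \cite{St} in higher
rank are described in the same way, by modules over the big algebras of
$sl_n$.

\end{document}
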